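\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremcite}{Theorem}
\renewcommand{\thetheoremcite}{\Alph{theoremcite}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Shift-type invariant subspaces]{A short proof of the existence of shift-type invariant subspaces for polynomially bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gamal' proved that a polynomially bounded operator has a restriction similar to the unilateral shift whenever the bilateral shift is an orthogonal summand of its unitary asymptote. We give a short proof of this theorem. It needs neither a functional calculus beyond polynomials nor a reduction to special classes of operators, and it lowers the estimate of the similarity constant from the order $C^4$ to the order $C^3$, where $C$ is the polynomial bound. Like the original proof, it uses Bourgain's theorem on the disc algebra. An elementary proof of that theorem is appended.
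\end{abstract}

\maketitle

\section{Introduction}

Hilbert spaces are complex, and $\mathcal L(\mathcal H,\mathcal K)$ stands for the bounded linear maps from $\mathcal H$ to $\mathcal K$. We write $m$ for normalized Lebesgue measure on the unit circle $\mathbb T$. The spaces $L^2$, $H^2$, $H^\infty$, the norms $\|\cdot\|_2$, $\|\cdot\|_\infty$, and the abbreviation ``a.e.'' refer to $m$. Multiplication by $z$ is the \emph{unilateral shift} $S$ on $H^2$ and the \emph{bilateral shift} $U$ on $L^2$. For operators $T$ on $\mathcal H$ and $R$ on $\mathcal K$ put
$$\mathcal I(T,R)=\{X\in\mathcal L(\mathcal H,\mathcal K)\ :\ XT=RX\}.$$
The operators $T$ and $R$ are \emph{similar} if this set has an invertible element.

An operator $T$ on $\mathcal H$ is \emph{polynomially bounded with constant $C$} if $\|p(T)\|\leq C\|p\|_\infty$ for all analytic polynomials $p$. Given a Banach limit $\operatorname{Lim}$, such an operator has a \emph{unitary asymptote} $(X_a,V)$, see \cite{ker89}. It consists of a unitary operator $V$ on a space $\mathcal K$ and a map $X_a\in\mathcal I(T,V)$ such that $\|X_ax\|^2=\operatorname{Lim}_n\|T^nx\|^2$ and the increasing manifolds $V^{-n}X_a\mathcal H$, $n\geq0$, span $\mathcal K$. Thus
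\begin{equation}\label{asymp}
\inf_{n\geq0}\|T^nx\|\leq\|X_ax\|\leq C\|x\|\quad(x\in\mathcal H),
\qquad \operatorname{clos}\bigcup_{n\geq0}V^{-n}X_a\mathcal H=\mathcal K .
\end{equation}
No other property of the asymptote will be needed.

K\'erchy \cite{ker07} showed by means of the Sz.-Nagy--Foias model that a contraction whose unitary asymptote contains a bilateral shift has a restriction similar to the unilateral shift of equal multiplicity; see also \cite[Sec.~IX.3]{sfbk}. Gamal' \cite{gam20} extended the case of multiplicity one to polynomially bounded operators, and derived further consequences, such as reflexivity, in \cite{gam18}. Our purpose is to give a short proof of her theorem, in the following form. Throughout, $K$ is any constant for which Bourgain's Theorem~\ref{bourgain} below holds; one may take $K=15$.

\begin{theorem}\label{main}
Let $T$ be polynomially bounded with constant $C$, and let its unitary asymptote have an orthogonal summand unitarily equivalent to $U$. Then $T$ has an invariant subspace on which it is similar to $S$. More precisely, given $c>0$, one can find a closed invariant subspace $\mathcal M$ and an invertible $W\in\mathcal I(S,T|_{\mathcal M})$ with
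$$\|W\|\|W^{-1}\|\leq(1+c)KC^3 .$$
\end{theorem}

\begin{corollary}\label{dense}
The conclusion of Theorem~\ref{main} holds whenever $T$ is polynomially bounded with constant $C$ and some element of $\mathcal I(T,U)$ has dense range.
\end{corollary}

\begin{remark}
The main theorem of \cite{gam20} (Theorem~1.1 there) is the first assertion of Theorem~\ref{main} for $T$ cyclic, absolutely continuous and of class $C_{1\cdot}$, with $V$ unitarily equivalent to $U$. Corollary~1.2 of \cite{gam20} is Corollary~\ref{dense} with $KC^3$ replaced by the larger number
$$\bigl(\sqrt2(K^2+2)KC+1\bigr)\sqrt{K^2C^2+1}\,KC^2 .$$
\end{remark}

\begin{remark}
The general plan is due to Gamal' \cite[Sec.~4 and 5]{gam20}: one compares the image of a vector in the asymptote with the weight given by Bourgain's theorem, gets lower bounds on the pieces of a partition, and joins the pieces with squares of outer functions.

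The simplification comes from solving the local problem directly, on an arbitrary set of positive measure (Lemma~\ref{local}). For this we add $\varepsilon m$ to Bourgain's measure and take a wandering vector, in the manner of Helson and Lowdenslager \cite{hl}. (A similar enlargement of the weight occurs in the proofs of \cite[Theorem~6.6]{gam20} and \cite[Corollary~1.4]{gam18}.) Each piece is then a bounded map on $H^2$ from the start. This removes the triangulations and the two cases of \cite{gam20}, the extension of $T$ to a larger space, the asymptote of $T^*$, the correction by inner functions, and the weak limit of truncated maps. In addition, a standard average over signs replaces the second use of Bourgain's theorem, made in \cite[Theorem~2.5]{gam20}.
\end{remark}

Sec.~2 contains Bourgain's theorem and the one consequence of it that we use. Two lemmas are proved in Sec.~3. Theorem~\ref{main} and Corollary~\ref{dense} are obtained in Sec.~4 and Sec.~5. The Appendix proves Bourgain's theorem and can be skipped by a reader who accepts it.

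\section{Bourgain's result}

Let $\mathbf A$ be the disc algebra. If $\mu$ is a finite positive Borel measure on $\mathbb T$, then $P^2(\mu)$ is the closure of the analytic polynomials in $L^2(\mu)$.

\begin{theoremcite}[\cite{bour}]\label{bourgain}
There is an absolute constant $K$ such that every bounded linear map $B$ from $\mathbf A$ to a Hilbert space admits a Borel probability measure $\mu$ on $\mathbb T$ with
$$\|B\varphi\|\leq K\|B\|\|\varphi\|_{L^2(\mu)}\qquad(\varphi\in\mathbf A).$$
\end{theoremcite}

As in \cite{bercpr} and \cite{gam20}, we apply it to the map $p\mapsto p(T)x$.

\begin{corollary}\label{wander}
Let $T$ on $\mathcal H$ be polynomially bounded with constant $C$, let $X\in\mathcal I(T,U)$, let $x\in\mathcal H$ be a unit vector, and let $\varepsilon>0$. Then there are $W\in\mathcal I(S,T)$ and a function $w\geq0$ such that
$$\|W\|\leq KC,\qquad \int_{\mathbb T}w\dd m\leq1+\varepsilon,\qquad |Xx|^2=|XW1|^2\,w\ \text{ a.e.}$$
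\end{corollary}

\begin{proof}
The map $p\mapsto p(T)x$ extends to $\mathbf A$ with norm at most $C$. Let $\mu_0$ be the measure given for it by Theorem~\ref{bourgain}, and put $\mu=\mu_0+\varepsilon m$. Then the same map extends to $Y\in\mathcal L(P^2(\mu),\mathcal H)$, with $\|Y\|\leq KC$ and $Y(zf)=TYf$. Moreover,
\begin{equation}\label{xy}
XYf=f\cdot Xx\ \text{ a.e.}\qquad(f\in P^2(\mu)).
\end{equation}
Indeed, this holds for polynomials, and both sides are continuous from $P^2(\mu)$ to $L^1(m)$ because $\mu\geq\varepsilon m$.

For every polynomial $p$ we have $\|1-zp\|^2_{L^2(\mu)}\geq\varepsilon\|1-zp\|_2^2\geq\varepsilon$. Hence $P^2(\mu)$ contains a unit vector $e$ orthogonal to $zP^2(\mu)$. The probability measure $|e|^2\mu$ annihilates $z^n$ for $n\geq1$, and by conjugation for $n\leq-1$. Therefore
$$|e|^2\mu=m .$$
In particular, $\|pe\|_{L^2(\mu)}=\|p\|_2$ for all polynomials $p$. So the formula $Wp=Y(pe)$ defines $W\in\mathcal I(S,T)$ with $\|W\|\leq KC$.

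Let $w$ be the density of the absolutely continuous part of $\mu$. Then $\int_{\mathbb T} w\dd m\leq1+\varepsilon$ and $|e|^2w=1$ a.e. By \eqref{xy}, $XW1=e\cdot Xx$, and so $|XW1|^2w=|Xx|^2$ a.e.
\end{proof}

\section{Preliminaries: maps intertwining $S$ with $T$}

In this section and the next, $T$ is an operator on $\mathcal H$ satisfying the assumptions of Theorem~\ref{main}. We may suppose that $\mathcal K=L^2\oplus\mathcal K'$ and $V=U\oplus V'$. Let $Xx$ be the $L^2$-component of $X_ax$. Then $X\in\mathcal I(T,U)$ and $\|X\|\leq C$.

For $W\in\mathcal I(S,T)$ put $g_W=XW1$. Then
\begin{equation}\label{symbol}
\|g_W\|_\infty\leq C\|W\|\qquad\text{and}\qquad XWh=g_Wh\quad(h\in H^2).
\end{equation}
Indeed, for analytic polynomials we have $XWp=g_Wp$, and hence $\|g_Wp\|_2\leq C\|W\|\|p\|_2$. Multiplication by powers of $\overline z$ extends this inequality to trigonometric polynomials, and \eqref{symbol} follows by density.

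By \eqref{symbol}, $W$ is bounded below if $|g_W|$ is bounded away from zero. We first make $|g_W|$ large on a part of any prescribed set.

\begin{lemma}\label{local}
Let $\sigma\subset\mathbb T$ be a set of positive measure, and let $0<\delta<1$. Then there is $W\in\mathcal I(S,T)$ such that $\|W\|\leq KC$ and $|g_W|>\delta$ on a subset of $\sigma$ of positive measure.
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection of $\mathcal K$ onto $L^2(\sigma)\oplus\{0\}$. It is nonzero and commutes with $V$. Hence the set
$$\{v\in\mathcal K\ :\ \|Qv\|>\delta\|v\|\}$$
is nonempty, open, and invariant under $V$. By the density in \eqref{asymp}, it contains a vector $X_ay$. By the first inequality in \eqref{asymp}, there is $k\geq0$ such that
$$\delta\|T^ky\|<\|QX_ay\|=\|QX_aT^ky\|.$$
Thus $T^ky\neq0$, and the unit vector $x=T^ky/\|T^ky\|$ satisfies
$$\int_\sigma|Xx|^2\dd m=\|QX_ax\|^2>\delta^2(1+\varepsilon)$$
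for some $\varepsilon>0$. Take $W$ and $w$ from Corollary~\ref{wander}. Then
$$\int_\sigma|g_W|^2w\dd m=\int_\sigma|Xx|^2\dd m>\delta^2\int_\sigma w\dd m,$$
so the inequality $|g_W|\leq\delta$ cannot hold a.e.\ on $\sigma$.
\end{proof}

The second lemma allows us to add up such maps. Here and in the Appendix, $\mathbb E$ is the average over all choices of finitely many signs $s_n=\pm1$.

\begin{lemma}\label{signs}
Let $W_n\in\mathcal I(S,T)$, $h_n\in H^2$ and $\eta_n\in H^\infty$, where $n$ runs over a finite set. If $\sum_n|\eta_n|\leq a$ a.e., then
$$\Bigl\|\sum_nW_n(\eta_nh_n)\Bigr\|\leq aC\Bigl(\sum_n\|W_nh_n\|^2\Bigr)^{1/2}.$$
\end{lemma}

\begin{proof}
Replacing all $\eta_n$ by their Fej\'er means of order $j$ preserves the bound $\sum_n|\eta_n|\leq a$, and these means converge to $\eta_n$ boundedly a.e.\ as $j\to\infty$. So we may assume that the $\eta_n$ are polynomials. Put $x_n=W_nh_n$. Then
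$$\sum_nW_n(\eta_nh_n)=\sum_n\eta_n(T)x_n=\mathbb E\Bigl[\Bigl(\sum_ns_n\eta_n\Bigr)(T)\sum_ks_kx_k\Bigr].$$
The lemma follows, since $\|(\sum_ns_n\eta_n)(T)\|\leq aC$ and $\mathbb E\|\sum_ks_kx_k\|^2=\sum_k\|x_k\|^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Choose $\varepsilon>0$ so small that the number $b=1-\varepsilon-\varepsilon KC^2$ is positive and $(1+\varepsilon)^{3/2}\leq(1+c)b$.

Call a set $\tau\subset\mathbb T$ of positive measure \emph{good} if $|g_W|>1-\varepsilon$ a.e.\ on $\tau$ for some $W\in\mathcal I(S,T)$ with $\|W\|\leq KC$. Take a maximal family of pairwise disjoint good sets. It is finite or countable; let $\tau_1,\tau_2,\ldots$ be its members and $W_1,W_2,\ldots$ the corresponding maps. By Lemma~\ref{local} and maximality, the sets $\tau_n$ cover $\mathbb T$ up to a null set.

Let $\eta_n$ be an outer function with $|\eta_n|=1$ on $\tau_n$ and $|\eta_n|=2^{-n}\varepsilon$ on $\mathbb T\setminus\tau_n$. Then
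\begin{equation}\label{eta}
\sum_n|\eta_n|^2\leq\sum_n|\eta_n|\leq1+\varepsilon\ \text{ a.e.}
\end{equation}
Define
\begin{equation}\label{defw}
Wh=\sum_nW_n(\eta_n^2h)\qquad(h\in H^2).
\end{equation}
For every finite set $\Lambda$ of indices, Lemma~\ref{signs} with $h_n=\eta_nh$ gives
$$\Bigl\|\sum_{n\in \Lambda}W_n(\eta_n^2h)\Bigr\|\leq(1+\varepsilon)KC^2\Bigl(\sum_{n\in \Lambda}\|\eta_nh\|_2^2\Bigr)^{1/2}.$$
By \eqref{eta}, $\sum_n\|\eta_nh\|_2^2\leq(1+\varepsilon)\|h\|_2^2$. Therefore the series \eqref{defw} converges, $W\in\mathcal I(S,T)$, and
\begin{equation}\label{upper}
\|W\|\leq(1+\varepsilon)^{3/2}KC^2 .
\end{equation}

Applying $X$ to \eqref{defw} with $h=1$ and using \eqref{symbol}, we get $g_W=\sum_n\eta_n^2g_{W_n}$, where $\|g_{W_n}\|_\infty\leq KC^2$. Hence, a.e.\ on each $\tau_n$,
$$|g_W|\geq|g_{W_n}|-KC^2\sum_{k\neq n}|\eta_k|^2\geq1-\varepsilon-\varepsilon KC^2=b .$$
So $|g_W|\geq b$ a.e.\ on $\mathbb T$, and
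\begin{equation}\label{lower}
b\|h\|_2\leq\|g_Wh\|_2=\|XWh\|_2\leq C\|Wh\|\qquad(h\in H^2).
\end{equation}
Thus $\mathcal M=WH^2$ is a closed invariant subspace of $T$, and $W\colon H^2\to\mathcal M$ is an invertible element of $\mathcal I(S,T|_{\mathcal M})$. By \eqref{upper} and \eqref{lower},
$$\|W\|\|W^{-1}\|\leq(1+\varepsilon)^{3/2}KC^3/b\leq(1+c)KC^3 .$$
This proves the theorem.\qed

\begin{remark}
Theorem~\ref{bourgain} was used only for the maps $p\mapsto p(T)x$. If $T$ is a contraction, then $C=1$, and the spectral measure at $x$ of a unitary dilation of $T$ can serve as $\mu_0$, with $1$ in place of $K$. The proof then gives $\|W\|\|W^{-1}\|\leq1+c$, which is the estimate of \cite{ker07} for multiplicity one.
\end{remark}

\section{Proof of Corollary \ref{dense}}

It suffices to show that $V$ has an orthogonal summand unitarily equivalent to $U$. This is a known consequence of \cite[Theorem~2]{ker89}, and we recall the argument.

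Let $Y\in\mathcal I(T,U)$ have dense range. Since $\|Yx\|=\|YT^nx\|$ for all $n$, \eqref{asymp} gives $\|Yx\|\leq\|Y\|\|X_ax\|$. Hence $V^{-n}X_ax\mapsto U^{-n}Yx$ is a well-defined map of norm at most $\|Y\|$ on $V^{-n}X_a\mathcal H$. These maps extend one another as $n$ grows, so they define $Z\in\mathcal I(V,U)$ with dense range. As $U$ and $V$ are unitary, $Z^*U=VZ^*$, and $ZZ^*$ commutes with $U$. Since $Z^*$ is injective, the factor $J$ in the polar decomposition $Z^*=J(ZZ^*)^{1/2}$ is an isometry, and $JU=VJ$. Its range reduces $V$ and gives the required summand.\qed

\appendix

\section{Proof of Theorem \ref{bourgain}}

We prove the theorem with $K=15$. The method is known: it is analytic truncation as developed by Kislyakov \cite{kis}, with a majorant of Rubio de Francia's type and Maurey's extrapolation argument. For another proof see \cite{pis}.

Let $\|B\|\leq1$, and let $\pi(B)$ be the supremum of $(\sum_n\|B\varphi_n\|^2)^{1/2}$ over finite families in $\mathbf A$ with $\sum_n|\varphi_n|^2\leq1$ on $\mathbb T$. Pietsch's domination theorem \cite[Theorem~2.12]{djt}, a consequence of the Hahn--Banach theorem, says that if $\pi(B)<\infty$, then
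\begin{equation}\label{pietsch}
\|B\varphi\|\leq\pi(B)\|\varphi\|_{L^2(\mu)}\qquad(\varphi\in\mathbf A)
\end{equation}
for some Borel probability measure $\mu$ on $\mathbb T$. So we must show that $\pi(B)\leq15$.

For $0<r<1$ and $\varphi\in H^\infty$ put $\varphi_r(z)=\varphi(rz)$ and $B_r\varphi=B\varphi_r$. Then
$$\|B_r\varphi\|\leq\|\varphi\|_\infty\qquad\text{and}\qquad\|B_r\varphi\|\leq(1-r^2)^{-1/2}\|\varphi\|_2 .$$
Regarding $B_r$ as a map on $\mathbf A$, we therefore have $\pi(B_r)<\infty$. Also $\pi(B)\leq\sup_r\pi(B_r)$, since $B_r\to B$ pointwise on $\mathbf A$ as $r\to1$. Hence it is enough to treat the case $\pi(B)<\infty$, and in that case it is enough to prove that
\begin{equation}\label{half}
\pi(B_r)\leq\tfrac{15}2+\tfrac12\pi(B)\qquad(0<r<1).
\end{equation}

Fix $r$, take $\mu$ from \eqref{pietsch}, and put
$$w_0(\zeta)=\Bigl(\int_{\mathbb T}\frac{1-r^2}{|\zeta-r\xi|^2}\dd\mu(\xi)\Bigr)^{1/2}\qquad(\zeta\in\mathbb T).$$
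Then $\inf w_0>0$ and $\|w_0\|_2=1$. For $\varphi\in H^\infty$ the function $|\varphi|^2$ is majorized by the Poisson integral of its boundary values, so
\begin{equation}\label{weight}
\|B_r\varphi\|\leq\pi(B)\|\varphi w_0\|_2\qquad(\varphi\in H^\infty).
\end{equation}
For real $u\in L^2$ let $\widetilde u$ be the conjugate function; thus $u+i\widetilde u\in H^2$ and $\|\widetilde u\|_2\leq\|u\|_2$. Put $w_{k+1}=|\widetilde{w_k}|$ and $w=\sum_{k\geq0}2^{-k}w_k$. Then $w\geq w_0$, $\|w\|_2\leq2$ and $|\widetilde w|\leq2w$. Hence $F=w+i\widetilde w$ satisfies $|F|\leq3w$.

Given $\varphi\in\mathbf A$, put $u=|\varphi|^2w$, $G=u+i\widetilde u$ and $D=25F+G\in H^2$. On $\mathbb T$ we have
$$|D|\geq\operatorname{Re}D=(25+|\varphi|^2)w\geq10|\varphi|w .$$
Moreover, $\operatorname{Re}D\geq25\inf w_0$ on $\mathbb T$, hence in the disc, so $1/D\in H^\infty$. Write $\varphi=f_1+f_2$ with $f_1=25\varphi F/D$ and $f_2=\varphi G/D$. These functions belong to $H^2$, and
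$$|f_1|\leq\tfrac{15}2,\qquad|f_2|w\leq\tfrac1{10}|G|\quad\text{a.e.}$$
In particular, $f_1$ and $f_2=\varphi-f_1$ lie in $H^\infty$. Using \eqref{weight} for $f_2$, we obtain
\begin{equation}\label{split}
\|B_r\varphi\|\leq\frac{15}2+\frac{\sqrt2}{10}\,\pi(B)\Bigl(\int_{\mathbb T}|\varphi|^4w^2\dd m\Bigr)^{1/2}\qquad(\varphi\in\mathbf A).
\end{equation}

Now let $\{\varphi_n\}\subset\mathbf A$ be a finite family with $\sum_n|\varphi_n|^2\leq1$, and let $\varphi=\sum_ns_n\varphi_n$. In the expansion of $\mathbb E|\varphi|^4$ only terms with paired indices survive, so $\mathbb E|\varphi|^4\leq3$ on $\mathbb T$. Taking the quadratic mean of \eqref{split} over the signs, we get
$$\Bigl(\sum_n\|B_r\varphi_n\|^2\Bigr)^{1/2}=\bigl(\mathbb E\|B_r\varphi\|^2\bigr)^{1/2}\leq\frac{15}2+\frac{\sqrt6\,\|w\|_2}{10}\,\pi(B).$$
Since $\sqrt6\,\|w\|_2\leq\sqrt{24}<5$, this proves \eqref{half}.\qed

\begin{thebibliography}{99}

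\bibitem{bercpr} H. Bercovici and B. Prunaru, \emph{Quasiaffine transforms of polynomially bounded operators}, Arch. Math. (Basel) \textbf{71} (1998), 384--387.

\bibitem{bour} J. Bourgain, \emph{New Banach space properties of the disc algebra and $H^\infty$}, Acta Math. \textbf{152} (1984), 1--48.

\bibitem{djt} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely summing operators}, Cambridge University Press, Cambridge, 1995.

\bibitem{gam20} M. F. Gamal', \emph{On existence of shift-type invariant subspaces for polynomially bounded operators}, J. Operator Theory \textbf{84} (2020), 3--34. Statement numbers refer to arXiv:1812.01419.

\bibitem{gam18} M. F. Gamal', \emph{On polynomially bounded operators with shift-type invariant subspaces}, arXiv:1805.11052.

\bibitem{hl} H. Helson and D. Lowdenslager, \emph{Prediction theory and Fourier series in several variables}, Acta Math. \textbf{99} (1958), 165--202.

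\bibitem{ker89} L. K\'erchy, \emph{Isometric asymptotes of power bounded operators}, Indiana Univ. Math. J. \textbf{38} (1989), 173--188.

\bibitem{ker07} L. K\'erchy, \emph{Shift-type invariant subspaces of contractions}, J. Funct. Anal. \textbf{246} (2007), 281--301.

\bibitem{kis} S. V. Kislyakov, \emph{Absolutely summing operators on the disc algebra}, Algebra i Analiz \textbf{3} (1991), no.~4, 1--77; English transl., St. Petersburg Math. J. \textbf{3} (1992), 705--774.

\bibitem{pis} G. Pisier, \emph{A simple proof of a theorem of Jean Bourgain}, Michigan Math. J. \textbf{39} (1992), 475--484; arXiv:math/9201228.

\bibitem{sfbk} B. Sz.-Nagy, C. Foias, H. Bercovici and L. K\'erchy, \emph{Harmonic analysis of operators on Hilbert space}, 2nd ed., Springer, New York, 2010.

\end{thebibliography}

\end{document}
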